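\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\P}{{\mathcal P}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Nt}{{\mathcal N}}
\newcommand{\N}{{\rm N}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Extensions of local fields and random power series}
\author{Claude}
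\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $k$ be a field of characteristic $p$ with $q$ elements. By a
theorem of Wintenberger, a series $g\in X+X^2k[[X]]$ of infinite
order under substitution comes from a $\Z_p$-extension of a local
field $K$. We compute the image of Haar measure under this
correspondence. The result is a Weyl integration formula for the
Nottingham group. Almost surely $K$ has characteristic 0, and its
ramification index is $e$ with probability $e(1-q^{-1})^2q^{1-e}$.
The fields of a given index are weighted by Serre's mass, and the
extension is distributed according to an explicit Haar measure.
We also give a closed formula for the probability of every
sequence of ramification breaks. The proofs rest on an exact
formula for the probability that the periodic points of a $p$-adic
dynamical system generate a given cyclic extension.
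\end{abstract}

\section{Introduction}

Let $k$ be a finite field with $q=p^f$ elements, let $W$ be its
ring of Witt vectors, and set $K_0=W[1/p]$. By a $p$-adic field we
mean a finite totally ramified extension $K$ of $K_0$.
Isomorphisms of $p$-adic fields are taken over $K_0$, and sums
over $K$ run through the isomorphism classes. We write $\O_K$,
$\P_K$, $v_K$ for the valuation ring, maximal ideal and normalized
valuation of $K$. We set $e_K=[K:K_0]$ and let $d_K$ be the
$K$-valuation of the different of $K/K_0$.

Let $\A(k)$ be the group, under substitution, of the series
$a_1X+a_2X^2+\cdots$ over $k$ with $a_1\ne0$, and let
$\Nt(k)=X+X^2k[[X]]$ be the Nottingham group. We give $\Nt(k)$ its
Haar probability measure, so that the coefficients
$a_2,a_3,\dots$ of a random element are independent and uniform.
Let $\C(k)$ be the space of $\A(k)$-conjugacy classes $[g]$ of
elements of $\Nt(k)$.

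Let $\H_K$ be the set of continuous homomorphisms
$\chi:K^{\times}\ra\Z_p$ which map $\O_K^{\times}$ onto $\Z_p$. By
class field theory $\chi$ determines a totally ramified
$\Z_p$-extension $K_{\chi}/K$ and a generator for its Galois
group. The action of this generator on the field of norms of
$K_{\chi}/K$ defines a class $\Phi(K,\chi)\in\C(k)$. Wintenberger
\cite{Wab,WZp} proved that every class of infinite order arises in
this way from an essentially unique extension, provided that base
fields of characteristic $p$ are also allowed. Keating \cite{K06}
studied the topological properties of this correspondence. For
$p>3$ and $K$ tamely ramified he gave an explicit lower bound for
how much of the extension is determined by a truncation of the
series. Here we determine what the correspondence does to measure.

For $\chi\in\H_K$ there is a unique $w_{\chi}\in K^{\times}$ such
that
\begin{equation} \label{wdef}
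\chi(x)=\Tr_{K/\Q_p}(w_{\chi}\log x)\qquad(x\in\O_K^{\times}).
\end{equation}
If $\pi_K$ is a uniformizer then
$\chi\mapsto(w_{\chi},\chi(\pi_K))$ is a homeomorphism from $\H_K$
onto the compact group $(K^{\times}/p^{\Z})\times\Z_p$. Let
$\nu_K$ be the measure on $\H_K$ which corresponds to the Haar
probability measure of this group. It does not depend on $\pi_K$.
Our main result holds for every prime $p$:

\begin{theorem} \label{main}
For every bounded Borel function $F$ on $\C(k)$ we have
\begin{equation} \label{weyl}
\int_{\Nt(k)}F([g])\,dg=\left(1-\frac1q\right)^2
\sum_K\frac{e_K\,q^{-d_K}}{|\Aut(K)|}
\int_{\H_K}F(\Phi(K,\chi))\,d\nu_K(\chi).
\end{equation}
\end{theorem}

This has the shape of the Weyl integration formula, with one
``maximal torus'' for each $p$-adic field and $\Aut(K)$ as its
Weyl group. The weights are those of Serre's mass formula
\cite{mass}, which states that for every $e\ge1$
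\begin{equation} \label{serre}
\sum_{e_K=e}\frac{q^{-d_K}}{|\Aut(K)|}=q^{1-e}.
\end{equation}

\begin{cor} \label{almost}
Almost every $g\in\Nt(k)$ comes from a $\Z_p$-extension of a
$p$-adic field. This field is isomorphic to $K$ with probability
$(1-q^{-1})^2e_Kq^{-d_K}/|\Aut(K)|$, and it has ramification index
$e$ with probability $e(1-q^{-1})^2q^{1-e}$. For almost every $g$
the closed subgroup generated by $g$ is its own normalizer in
$\A(k)$.
\end{cor}

The $n$th lower ramification break $i_n$ of $g\in\Nt(k)$ is the
order of vanishing of $(g^{\circ p^n}(X)-X)/X$. The upper breaks
are $b_0=i_0$ and $b_n=b_{n-1}+(i_n-i_{n-1})/p^n$. These
invariants go back to Sen \cite{sen}, and the sequences which can
occur are studied in \cite{K92,LS,Lau}. Criteria in terms of the
coefficients of $g$ are given in \cite{LRL,KK,NRL,Nor} for
sequences whose differences $b_{n+1}-b_n$ are constant and at most
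$b_0$. In particular Nordqvist \cite{Nor} found the generic
sequence for each $b_0$. We find the frequency of every sequence.

Let $e\ge1$ and set $e^*=pe/(p-1)$ and $b_{-1}=0$. Call a sequence
$(b_n)_{n\ge0}$ of positive integers {\em admissible of index $e$}
if there is $h\ge0$ such that:
\begin{enumerate}
\item $e/(p-1)<b_h\le e^*$, and $b_{n+1}=b_n+e$ for all $n\ge h$.
\item For $0\le n\le h$ we have $b_n\ge pb_{n-1}$. If
$b_n>pb_{n-1}$ then either $p\nmid b_n$ or $b_n=e^*$.
\end{enumerate}

\begin{theorem} \label{law}
The sequence of upper breaks of almost every $g\in\Nt(k)$ is
admissible. Let $(b_n)$ be admissible of index $e$, let $s$ be the
number of $n$ with $0\le n\le h$ and $p\nmid b_n$, and set
\begin{equation}
\kappa=e-1+b_h-\sum_{n=0}^h(b_n-\lfloor b_n/p\rfloor).
\end{equation}
Then $g$ has upper breaks $(b_n)$ with probability
$\epsilon\,(1-q^{-1})^{s+1}q^{-\kappa}$, where
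$\epsilon=(q-2)/(q-1)$ if $e/(p-1)$ is a term of the sequence, and
$\epsilon=1$ otherwise.
\end{theorem}

Both theorems come from an exact statement at finite level. Define
a {\em pair of level} $n\ge1$ to be a $p$-adic field $L$ together
with $\sigma\in\Aut(L)$ of order $p^n$. Its automorphism group
$\Aut(L,\sigma)$ is the centralizer of $\sigma$ in $\Aut(L)$. Give
$\Nt(W)=X+X^2W[[X]]$ the product of the Haar probability measures
on its coefficients. Say that $u\in\Nt(W)$ {\em realizes}
$(L,\sigma)$ if $u(\pi)=\sigma(\pi)$ for some uniformizer $\pi$ of
$L$. In that case $L$ is generated by a periodic point of $u$ with
period $p^n$. Lubin \cite{nonarch} raised the problem of
describing the fields generated by periodic points. The following
theorem gives their distribution.

\begin{theorem} \label{finite}
Let $(L,\sigma)$ be a pair of level $n$, let $K$ be the fixed
field of $\sigma$, and let $c(L/K)$ be the exponent of the
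conductor of $L/K$. Then $u\in\Nt(W)$ realizes $(L,\sigma)$ with
probability
\begin{equation}
\frac{(q-1)\,q^{-d_K-c(L/K)}}{|\Aut(L,\sigma)|}.
\end{equation}
\end{theorem}

The idea of lifting $g$ to characteristic 0 and looking at
periodic points comes from Lubin's proof of Sen's theorem
\cite{Lsen}. The field of norms was applied to $p$-adic dynamics
in \cite{lms} and \cite[\S6]{K06}. We combine these ideas with an
integration over uniformizers like the one in \cite{mass}. In
Section~\ref{norm} we recall the construction of $\Phi$. In
Section~\ref{periodic} we describe the periodic points of elements
of $\Nt(W)$, and in Section~\ref{count} we prove
Theorem~\ref{finite}. In Section~\ref{proof} we let $n$ tend to
infinity to get Theorem~\ref{main}. Section~\ref{ram} contains the
proof of Theorem~\ref{law}, and Section~\ref{dynam} gives some
consequences for dynamical systems.

\section{The field of norms} \label{norm}

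In this section we define $\Phi(K,\chi)$ in a way which shows how
it is approximated by finite extensions. The material is due to
Fontaine and Wintenberger; see \cite{cn} and \cite[\S2]{K06}.

Let $K$ be a $p$-adic field and set $U_K^m=1+\P_K^m$. Let
$\H_{K,n}$ be the set of homomorphisms
$\theta:K^{\times}\ra\Z/p^n\Z$ which map $\O_K^{\times}$ onto
$\Z/p^n\Z$. Class field theory attaches to $\theta$ a pair
$(K_{\theta},\sigma_{\theta})$ of level $n$ with fixed field $K$,
whose reciprocity map is $x\mapsto\sigma_{\theta}^{\theta(x)}$.
Every pair of level $n$ with fixed field $K$ has this form. The
upper ramification breaks of $K_{\theta}/K$ are
\begin{equation} \label{cft}
b_j(\theta)=\max\{m\ge1:
\theta(U_K^m)\not\subset p^{j+1}\Z/p^n\Z\}\qquad(0\le j<n),
\end{equation}
and the exponent of its conductor is
$c(\theta)=b_{n-1}(\theta)+1$ \cite[XV\,\S2]{cl}. We will use the
following standard facts (see \cite[p.\:280]{mar} or
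\cite[Lemma~2.2]{K06}).

\begin{lemma} \label{breaks}
Let $b_0<b_1<\cdots$ be the upper breaks of a totally ramified
cyclic $p$-extension or $\Z_p$-extension of $K$, and set $e=e_K$.
Then $b_0\le e^*$. If $b_j\le e/(p-1)$ then
$pb_j\le b_{j+1}\le e^*$, and if $b_j\ge e/(p-1)$ then
$b_{j+1}=b_j+e$. In particular, if $b_{j+1}<pb_j$ then
$b_{l+1}-b_l=e$ for all $l\ge j$.
\end{lemma}

Let $(L,\sigma)$ be a pair and let $\pi$ be a uniformizer for $L$.
Since $\sigma$ has $p$-power order we have
$\sigma(\pi)\equiv\pi\pmod{\P_L^2}$. Since $\O_L=W[\pi]$ there is
$u\in\Nt(W)$ with $u(\pi)=\sigma(\pi)$. Two choices of $u$ differ
by a multiple of $X^2E(X)$, where $E$ is the Eisenstein polynomial
of $\pi$. Hence, writing $\ubar$ for the reduction of $u$ modulo
$p$, the truncated series
\begin{equation}
g_{\pi}^{\sigma}=\ubar\bmod X^{e_L+1}
\end{equation}
is well-defined. The other uniformizers of $L$ are the elements
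$\gamma(\pi)$, where $\gamma\in XW[[X]]$ and $\gamma'(0)$ is a
unit. Replacing $\pi$ by $\gamma(\pi)$ conjugates
$g_{\pi}^{\sigma}$ by $\overline{\gamma}$. Let $\phi$ be the
$p$-Frobenius of $k$, acting on the coefficients of power series.

\begin{lemma} \label{norms}
Let $(L,\sigma)$ be a pair of level $n$ with fixed field $K$, and
let $\pi$ be a uniformizer for $L$. For $1\le j\le n$ let $L_j/K$
be the subextension of degree $p^j$, and set
$\sigma_j=\sigma|_{L_j}$ and $\pi_j=\N_{L/L_j}(\pi)$. Then for
$1\le m\le n$
\begin{equation}
(g_{\pi}^{\sigma})^{\phi^n}\equiv
(g_{\pi_m}^{\sigma_m})^{\phi^m}\pmod{X^{m+1}}.
\end{equation}
\end{lemma}

\proof Let $m\le j<n$. The ramification break $i_j$ of
$L_{j+1}/L_j$ is at least $p^j$ by the Hasse-Arf theorem, so
$\lceil(p-1)i_j/p\rceil\ge m$. By \cite[Prop.\:2.2.1]{cn} the norm
therefore induces a ring homomorphism
$\O_{L_{j+1}}/\P_{L_{j+1}}^m\ra\O_{L_j}/\P_{L_j}^m$. This map
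commutes with $\sigma$ and restricts to $\phi$ on $k$. Applying it
to $\sigma(\pi_{j+1})/\pi_{j+1}$ gives
$(g_{\pi_{j+1}}^{\sigma_{j+1}})^{\phi}\equiv g_{\pi_j}^{\sigma_j}
\pmod{X^{m+1}}$. \qed\medskip

By compactness, two elements of $\Nt(k)$ are conjugate in $\A(k)$
as soon as they are conjugate modulo $X^{m+1}$ for every $m$. Thus
$\C(k)$ is the inverse limit of the finite sets of conjugacy
classes modulo $X^{m+1}$. Now let $\chi\in\H_K$, let
$(L_n,\sigma_n)$ be the pair attached to $\chi\bmod p^n$, and
choose uniformizers $\pi_n\in L_n$ which are compatible under the
norm. By Lemma~\ref{norms} the limit
$g=\lim_n(g_{\pi_n}^{\sigma_n})^{\phi^n}$ exists. It gives the
action of $(\sigma_n)$ on the uniformizer $(\pi_n)$ of the field
of norms, and $\Phi(K,\chi)=[g]$. The next statement follows at
once from Lemma~\ref{norms}.

\begin{lemma} \label{approx}
Let $1\le m\le n$, and let $\chi\in\H_K$ and $\theta\in\H_{K,n}$
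be congruent modulo $p^m$. Let $\pi$ be a uniformizer for
$K_{\theta}$. Then $(g_{\pi}^{\sigma_{\theta}})^{\phi^n}$ is
congruent modulo $X^{m+1}$ to an element of $\Phi(K,\chi)$. In
particular $\chi\mapsto\Phi(K,\chi)$ is continuous.
\end{lemma}

The proof of Theorem~\ref{main} needs nothing more about $\Phi$.
For its consequences we use two results of Wintenberger.

\begin{theorem} \label{wint}
(a) (\cite[Cor.\:3.3.4]{cn}) The upper breaks of $\Phi(K,\chi)$
are those of $K_{\chi}/K$. \\[.1cm]
(b) (\cite[Th.\:2]{WZp}) A $k$-isomorphism between the fields of
norms of $K_{\chi}/K$ and $K'_{\chi'}/K'$ which carries one Galois
group onto the other is induced by a $K_0$-isomorphism
$K_{\chi}\ra K'_{\chi'}$ which maps $K$ onto $K'$.
\end{theorem}

\section{Periodic points} \label{periodic}

In this section we attach a pair to an element of $\Nt(W)$, and we
express its conductor in terms of the multiplier of a cycle.
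Periodic points are taken in the maximal ideal of the integers of
an algebraic closure of $K_0$, and ``period'' means exact period.
The series $Q$ below also appears in \cite{pper} and
\cite[\S6]{K06}. What matters for us is that over $W$ it is an
Eisenstein series.

\begin{prop} \label{eis}
Let $u\in\Nt(W)$, let $n\ge1$, and let $i_j$, $b_j$ be the lower
and upper breaks of $\ubar$. If $\ubar^{\circ p^n}(X)=X$ then $u$
realizes no pair of level $n$. Otherwise: \\[.1cm]
(a) The points of period $p^n$ of $u$ are the roots of an
Eisenstein polynomial over $W$ of degree $i_n-i_{n-1}$. \\[.1cm]
(b) Up to isomorphism $u$ realizes exactly one pair $(L,\sigma)$
of level $n$. The number of uniformizers $\pi$ of $L$ with
$u(\pi)=\sigma(\pi)$ is $|\Aut(L,\sigma)|$. \\[.1cm]
(c) The fixed field $K$ of $\sigma$ satisfies $e_K=b_n-b_{n-1}$,
and the upper breaks of $L/K$ are $b_0,\dots,b_{n-1}$. Furthermore
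$e_L\ge i_{n-1}$.
\end{prop}

\proof Set $v=u^{\circ p^{n-1}}$ and
$D_j(X,Y)=(v^{\circ j}(Y)-v^{\circ j}(X))/(Y-X)$. Then $D_j$ lies
in $W[[X,Y]]$ and has constant term 1. So
$Q(X)=\sum_{j=0}^{p-1}D_j(X,v(X))$ satisfies
\begin{equation} \label{Q}
u^{\circ p^n}(X)-X=Q(X)\,(v(X)-X),\qquad Q(0)=p.
\end{equation}
Every point of period $p^n$ is a zero of $Q$. If $u$ realizes a
pair $(L,\sigma)$ of level $n$ by means of $\pi$, then
$u^{\circ j}(\pi)=\sigma^j(\pi)$ for all $j$, so $\pi$ is such a
point.

Suppose $\ubar^{\circ p^n}(X)=X$. Then $\overline{Q}=0$. This
follows from (\ref{Q}) if $\vbar\ne X$, and from
$\overline{D}_j=1$ if $\vbar=X$. Thus $Q$ is $p$ times a unit and
has no zeros.

Suppose now that $i_n<\infty$. By (\ref{Q}) and the Weierstrass
preparation theorem, $Q$ is a unit times an Eisenstein polynomial
$E$ of degree $N=i_n-i_{n-1}$. The operator
$a\mapsto a\circ\vbar-a$ on $k[[X]]$ raises orders by at least
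$i_{n-1}$, and its $p$th power takes $X$ to
$\vbar^{\circ p}(X)-X$. Hence $i_n\ge pi_{n-1}$, and so
$N\ge i_{n-1}$.

Let $\pi$ be a root of $E$ and set $L=K_0(\pi)$. For $j<n$ the
terms of degree at most $i_j$ in $u^{\circ p^j}(X)-X$ are
divisible by $pX^2$. Since $v_L(p\pi^2)=N+2>i_j+1$ we get
\begin{equation} \label{ij}
v_L(u^{\circ p^j}(\pi)-\pi)=i_j+1\qquad(0\le j<n).
\end{equation}
In particular $\pi$ has period $p^n$, which proves (a).

The point $u(\pi)\in L$ also has period $p^n$, so it is a root of
$E$. Hence there is $\sigma\in\Aut(L)$ with $\sigma(\pi)=u(\pi)$,
and $\sigma$ has order $p^n$. If $u$ realizes a pair
$(L',\sigma')$ of level $n$ by means of $\pi'$, then $E(\pi')=0$
and $\pi\mapsto\pi'$ defines an isomorphism
$(L,\sigma)\ra(L',\sigma')$. Conversely, every such isomorphism
takes $\pi$ to a uniformizer $\pi'$ with $u(\pi')=\sigma'(\pi')$.
This proves (b). Finally $e_K=N/p^n=b_n-b_{n-1}$, and by
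(\ref{ij}) the lower breaks of $L/K$ are $i_0,\dots,i_{n-1}$. This
proves (c). \qed

\begin{lemma} \label{mult}
Let $(L,\sigma)$ be a pair of level $n$ with fixed field $K$, and
suppose that $u$ realizes it by means of $\pi$. Then
$v_K(\N_{L/K}(u'(\pi))-1)=d_K+c(L/K)$.
\end{lemma}

\proof By the chain rule $\lambda=\N_{L/K}(u'(\pi))$ is the
derivative of $u^{\circ p^n}$ at $\pi$. Differentiating (\ref{Q})
gives $\lambda-1=Q'(\pi)(v(\pi)-\pi)$. Since $Q'(\pi)$ is a unit
times $E'(\pi)$ it generates the different of $L/K_0$. Using the
transitivity of the different and (\ref{ij}) we get
\begin{align*}
v_L(\lambda-1)&=p^nd_K+\sum_{j=0}^{n-1}(p^{n-j}-p^{n-j-1})(i_j+1)
+(i_{n-1}+1) \\
&=p^nd_K+p^n(i_0+1)+\sum_{j=1}^{n-1}p^{n-j}(i_j-i_{j-1}).
\end{align*}
This is $p^n(d_K+b_{n-1}+1)$, and $c(L/K)=b_{n-1}+1$. \qed

\section{Counting cyclic extensions} \label{count}

In this section we prove Theorem~\ref{finite} by computing the
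expected number of solutions of $u(x)=\sigma(x)$. The computation
is a form of the $p$-adic Kac-Rice formula of Evans \cite{Ev} and
Caruso \cite{Car}, and we give it in full. The answer is exact
because, by Lemma~\ref{mult}, the Jacobian has the same valuation
at every solution.

Fix a pair $(L,\sigma)$ of level $n$ with fixed field $K$. Set
$N=e_L\ge2$, $\delta=d_K+c(L/K)$, and $M=2\delta+2$. Give $L$ the
Haar measure for which $\O_L$ has measure 1. The set $\Pi$ of
uniformizers of $L$ then has measure $(q-1)/q^2$. For
$u\in\Nt(W)$ and $x\in\Pi$ define
\begin{equation}
\Psi_u(x)=u(x)-\sigma(x),\qquad T_{u,x}(y)=u'(x)y-\sigma(y).
\end{equation}
There is $R\in\O_L[[Y]]$, depending on $u$ and $x$, such that for
$y\in\P_L^2$
\begin{equation} \label{taylor}
\Psi_u(x+y)=\Psi_u(x)+T_{u,x}(y)+y^2R(y).
\end{equation}
The map $T_{u,x}:L\ra L$ is $K$-linear. After extending scalars to
$L$ it becomes the difference of a diagonal matrix, whose entries
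are the conjugates of $u'(x)$, and the permutation matrix of a
$p^n$-cycle. Therefore
\begin{equation} \label{det}
\det\nolimits_KT_{u,x}=\N_{L/K}(u'(x))-1.
\end{equation}

\begin{lemma} \label{hensel}
Suppose $\Psi_u(x)\in p^M\O_L$. Then $T_{u,x}(\O_L)$ has index
$q^{\delta}$ in $\O_L$ and contains $p^{\delta}\O_L$. Furthermore
$\Psi_u$ has exactly one zero in $x+p^{\delta+2}\O_L$.
\end{lemma}

\proof Since $p^M\O_L\subset p^{M-1}x^2\O_L$ there is
$u_1\in\Nt(W)$ with $u_1\equiv u\pmod{p^{M-1}}$ and
$u_1(x)=\sigma(x)$. We have $M-1>\delta$, so Lemma~\ref{mult}
applied to $u_1$ shows that the determinant (\ref{det}) has
$K$-valuation $\delta$. This proves the first statement. It
follows that
\[
y\longmapsto-T_{u,x}^{-1}(\Psi_u(x)+y^2R(y))
\]
is a contraction of $p^{\delta+2}\O_L$ into itself. By
(\ref{taylor}) its unique fixed point gives the unique zero. \qed
\medskip

\noindent{\em Proof of Theorem~\ref{finite}:} We compute in two
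ways the measure of
\[
S=\{(u,x)\in\Nt(W)\times\Pi:\Psi_u(x)\in p^M\O_L\}.
\]
First fix $x$. Evaluation at $x$ is a continuous homomorphism from
$X^2W[[X]]$ onto $\P_L^2$, and $\sigma(x)-x\in\P_L^2$. Hence
$\Psi_u(x)$ is uniformly distributed in $\P_L^2$, and it lies in
$p^M\O_L$ with probability $q^{2-MN}$. Thus $S$ has measure
$(q-1)q^{-MN}$.

Now fix $u$ and let $Z(u)$ be the set of zeros of $\Psi_u$ in
$\Pi$. By Lemma~\ref{hensel}, each $x$ with $(u,x)\in S$ can be
written uniquely as $\pi+y$ with $\pi\in Z(u)$ and
$y\in p^{\delta+2}\O_L$. For such $\pi$ and $y$ we have
$\Psi_u(\pi+y)\equiv T_{u,\pi}(y)\pmod{p^M}$ by (\ref{taylor}). We
also have $T_{u,\pi}^{-1}(p^M\O_L)\subset p^{\delta+2}\O_L$. So
the fiber of $S$ over $u$ is the disjoint union of the sets
$\pi+T_{u,\pi}^{-1}(p^M\O_L)$ for $\pi\in Z(u)$, each of which has
measure $q^{\delta-MN}$. By Fubini's theorem
\begin{equation}
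\int_{\Nt(W)}|Z(u)|\,du=(q-1)q^{-\delta}.
\end{equation}
By Proposition~\ref{eis}(b) the integrand is $|\Aut(L,\sigma)|$ if
$u$ realizes $(L,\sigma)$, and it is 0 otherwise. \qed

\begin{cor} \label{chars}
Let $G$ be a nonnegative function on the isomorphism classes of
pairs of level $n$. Let $G(u)$ be its value on the pair realized
by $u$, or 0 if there is none. Then
\begin{equation}
\int_{\Nt(W)}G(u)\,du=\sum_K\frac{1}{|\Aut(K)|}\cdot
\frac{q-1}{p^n}\sum_{\theta\in\H_{K,n}}
q^{-d_K-c(\theta)}G(K_{\theta},\sigma_{\theta}).
\end{equation}
\end{cor}

\proof By the functoriality of the reciprocity map, the classes of
pairs whose fixed field is isomorphic to $K$ correspond to the
orbits of $\Aut(K)$ on $\H_{K,n}$. For the same reason,
restriction to $K$ maps $\Aut(K_{\theta},\sigma_{\theta})$ onto
the stabilizer of $\theta$. The kernel is $\Gal(K_{\theta}/K)$,
which has order $p^n$. The formula now follows from
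Theorem~\ref{finite} and Proposition~\ref{eis}(b). \qed

\section{Proof of Theorem~\ref{main}} \label{proof}

In this section we let $n$ tend to infinity in
Corollary~\ref{chars}, one field at a time. This gives an
inequality between the two sides of (\ref{weyl}). Serre's formula
then shows that no mass has been lost.

Let $F$ be a nonnegative function on $\C(k)$ which depends only on
classes modulo $X^{m+1}$. For a pair of level $n\ge m$ set
$G_n(L,\sigma)=F([(g_{\pi}^{\sigma})^{\phi^n}])$. This makes sense
because $e_L\ge m$, and it does not depend on $\pi$.

\begin{lemma} \label{limit}
Let $K$ be a $p$-adic field. For all sufficiently large $n$,
\begin{equation} \label{Kterm}
\frac{q-1}{p^n}\sum_{\theta\in\H_{K,n}}q^{-d_K-c(\theta)}
G_n(K_{\theta},\sigma_{\theta})=
\left(1-\frac1q\right)^2e_Kq^{-d_K}
\int_{\H_K}F(\Phi(K,\chi))\,d\nu_K(\chi).
\end{equation}
\end{lemma}

\proof Set $e=e_K$. Let $\mu$ be the group of $p$-power roots of
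unity in $K$ and let $p^a$ be its order. Write
$K^{\times}=\mu\times B$, where $B$ is an open subgroup isomorphic
to $\Z\times k^{\times}\times\Z_p^{ef}$. Let $\Lambda$ be the
group of continuous homomorphisms $K^{\times}\ra\Z_p$, with Haar
probability measure $d\chi$. Then $\Lambda/p^n\Lambda$ has order
$p^nq^{ne}$.

Assume $n\ge m+a$. Each homomorphism
$\theta:K^{\times}\ra\Z/p^n\Z$ agrees on $B$ with the reduction of
some $\chi\in\Lambda$, which is unique modulo $p^n\Lambda$. Each
class modulo $p^n\Lambda$ comes from exactly $p^a$ homomorphisms
$\theta$. Since $\theta(\mu)$ is killed by $p^a$ we have
$\theta\equiv\chi\pmod{p^{n-a}}$. Hence $\theta\in\H_{K,n}$ if and
only if $\chi\in\H_K$. In that case Lemma~\ref{approx} gives
$G_n(K_{\theta},\sigma_{\theta})=F(\Phi(K,\chi))$.

Choose $l_0>e/(p-1)$ with $U_K^{l_0}\subset B$. For $l\ge l_0$ the
logarithm maps $U_K^l$ isomorphically onto $\P_K^l$. So by
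(\ref{wdef}) we have $\theta(U_K^l)=0$ if and only if
$v_K(w_{\chi})+l\ge ne-d_K$. The function $v_K(w_{\chi})$ is
bounded on the compact set $\H_K$. Hence for large $n$ every
$\theta\in\H_{K,n}$ satisfies
\begin{equation}
d_K+c(\theta)=ne-v_K(w_{\chi}).
\end{equation}
The left side of (\ref{Kterm}) is then equal to
\begin{equation} \label{dchi}
(q-1)p^a\int_{\H_K}q^{v_K(w_{\chi})}F(\Phi(K,\chi))\,d\chi.
\end{equation}

It remains to compare $d\chi$ with $\nu_K$. Let $dw$ and $dz$ be
the Haar measures on $K$ and $\Z_p$ which give measure 1 to $\O_K$
and $\Z_p$. The lattice $\log\O_K^{\times}=\log U_K^1$ contains
$\P_K^{l_0}$ with index $q^{l_0-1}/p^a$, so it has measure
$q^{-1}p^{-a}$. Let $\Lambda'$ be its dual for the trace form. The
product of the measures of a lattice and its dual is $q^{d_K}$, so
$\Lambda'$ has measure $q^{d_K+1}p^a$. The map
$\chi\mapsto(w_{\chi},\chi(\pi_K))$ identifies $\Lambda$ with
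$\Lambda'\times\Z_p$ and $\H_K$ with
$(\Lambda'\smallsetminus p\Lambda')\times\Z_p$. Under this
identification
\begin{equation} \label{jac}
(q-1)p^aq^{v_K(w_{\chi})}\,d\chi=
(1-q^{-1})q^{-d_K}\cdot q^{v_K(w)}\,dw\,dz.
\end{equation}
Now $q^{v_K(w)}dw$ is a Haar measure on $K^{\times}$. Both
$\Lambda'\smallsetminus p\Lambda'$ and $\O_K\smallsetminus p\O_K$
are fundamental domains for $p^{\Z}$, and the second has measure
$e(1-q^{-1})$. Thus $q^{v_K(w)}\,dw\,dz=e(1-q^{-1})\,d\nu_K$ on
$\H_K$. The lemma follows from (\ref{dchi}) and (\ref{jac}). \qed
\medskip

\noindent{\em Proof of Theorem~\ref{main}:} The two sides of
(\ref{weyl}) define Borel measures $\rho$ and $\rho'$ on $\C(k)$.
The first has total mass 1. By (\ref{serre}) so does the second,
since
\begin{equation}
(1-q^{-1})^2\sum_{e\ge1}e\,q^{1-e}=1.
\end{equation}
Let $F$ be the characteristic function of an open and closed
subset $Y$ of $\C(k)$. The map $u\mapsto\ubar^{\phi^n}$ carries
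the measure on $\Nt(W)$ to the measure on $\Nt(k)$. If $u$
realizes a pair of level $n$ then $F([\ubar^{\phi^n}])=G_n(u)$.
Hence $\rho(Y)\ge\int G_n(u)\,du$ for all large $n$.

In Corollary~\ref{chars} keep only the terms belonging to a finite
set of fields $K$, and take $n$ so large that Lemma~\ref{limit}
applies to each of them. We find that $\rho(Y)$ is at least the
corresponding partial sum of the right side of (\ref{weyl}).
Therefore $\rho(Y)\ge\rho'(Y)$. The same inequality holds for the
complement of $Y$, so $\rho(Y)=\rho'(Y)$. The open and closed sets
form an algebra which generates the Borel sets of $\C(k)$. Hence
$\rho=\rho'$. \qed\medskip

\noindent{\em Proof of Corollary~\ref{almost}:} The sets
$\Phi(K,\H_K)$ are compact, and they are disjoint by
Theorem~\ref{wint}(b). Applying Theorem~\ref{main} to their
characteristic functions and using (\ref{serre}) gives all but the
last statement.

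Let $[g]=\Phi(K,\chi)$. By Theorem~\ref{wint}(b), an element of
$\A(k)$ which normalizes the closed subgroup generated by $g$
comes from an automorphism of $K_{\chi}$ which restricts to some
$\tau\in\Aut(K)$. Since $\chi\circ\tau^{-1}$ and $\chi$ define the
same extension we have $\tau(w_{\chi})=\zeta w_{\chi}$ with
$\zeta\in\Z_p^{\times}$. As $\tau$ has finite order, $\zeta$ is a
root of unity. For $\tau\ne1$ this confines $w_{\chi}$ to one of
finitely many proper subspaces of $K$. So for $\nu_K$-almost every
$\chi$ we must have $\tau=1$, and the automorphism lies in
$\Gal(K_{\chi}/K)$. \qed\medskip

In particular almost every $g$ has infinite order. So by
Proposition~\ref{eis} the probabilities in Theorem~\ref{finite}
add up to 1. This is a mass formula for cyclic extensions in which
the base field varies.

\begin{cor}
For every $n\ge1$, summing over the isomorphism classes of pairs
of level $n$, we have
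\begin{equation}
\sum_{(L,\sigma)}\frac{q^{-d_K-c(L/K)}}{|\Aut(L,\sigma)|}
=\frac{1}{q-1}.
\end{equation}
\end{cor}

There is also a formula for the part of this sum which belongs to
one truncated series. Say that pairs $(L,\sigma)$ and
$(L',\sigma')$ of level $n$ are in the same {\em genus} if
$e_L=e_{L'}$ and $g_{\pi}^{\sigma}=g_{\pi'}^{\sigma'}$ for some
uniformizers $\pi$, $\pi'$. When the fixed fields $K$ and $K'$
coincide this is condition (*) of \cite[Th.\:1.1]{K06}. The next
result is an exact weighted count of the extensions which satisfy
that condition, with no assumption on $p$ or on $K$.

\begin{cor} \label{genus}
Let $(L,\sigma)$ be a pair of level $n\ge3$ whose upper breaks
satisfy $b_{n-3}>e_K/(p-1)$. Let $C$ be the centralizer of
$g_{\pi}^{\sigma}$ in the finite group $\A(k)\bmod X^{e_L+1}$.
Then, summing over the classes in the genus of $(L,\sigma)$,
\begin{equation}
\sum_{(L',\sigma')}\frac{q^{-d_{K'}}}{|\Aut(L',\sigma')|}
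=\frac{q^{c(L/K)}}{|C|}.
\end{equation}
\end{cor}

\proof The set $Y$ of elements of $\Nt(k)$ which are conjugate to
$g_{\pi}^{\sigma}$ modulo $X^{e_L+1}$ has measure $(q-1)/|C|$. If
$u$ realizes a member of the genus then $\ubar\in Y$.

By Proposition~\ref{eis}(c) we have $i_{n-2}<e_L$, so every
$g\in Y$ has the same breaks $b_0,\dots,b_{n-2}$ as $L/K$. These
satisfy $b_{n-2}=b_{n-3}+e_K<pb_{n-3}$. By Corollary~\ref{almost},
Theorem~\ref{wint}(a) and Lemma~\ref{breaks}, the later breaks of
almost every $g\in Y$ increase in steps of $e_K$. So by
Proposition~\ref{eis}(c) almost every $u$ with $\ubar\in Y$
realizes a member of the genus, with conductor exponent $c(L/K)$.
Each member is realized with positive probability, so all of them
have this conductor. Now add up the probabilities given by
Theorem~\ref{finite}. \qed

\section{Ramification breaks} \label{ram}

In this section we prove Theorem~\ref{law}. By
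Proposition~\ref{eis}(c) a pair of level $h+1$ records $h+2$
breaks of $\ubar$. As a result we only have to count characters
whose breaks are at most $e^*$. In that range the structure of
$U_K^1$ depends only on $e_K$ and on whether $K$ contains the
group $\mu_p$ of $p$th roots of unity. The description of breaks
in terms of a basis for $U_K^1$ is classical; compare
\cite{miki,Pag}.

Let $K$ be a $p$-adic field with $e_K=e$. Write $U^m=U_K^m$ and
$t=\lfloor e^*\rfloor$. The $p$th power map takes $U^m$ into
$U^{\min\{pm,m+e\}}$, and for $m\le e/(p-1)$ it induces a map
$U^m/U^{m+1}\ra U^{pm}/U^{pm+1}$. This map is bijective unless
$m=e/(p-1)$ and $\mu_p\subset K$. In that case its kernel and
cokernel have order $p$ \cite[I\,\S5]{FV}.

Let $I$ be the set of integers $1\le i\le t$ which are prime to
$p$. For $i\in I$ let $m_i$ be the number of $l\ge0$ with
$ip^l\le t$, and let $\eta_{i,1},\dots,\eta_{i,f}\in U^i$ lift an
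$\F_p$-basis of $U^i/U^{i+1}$. Then
$\eta_{i,r}^{p^{m_i}}\in U^{t+1}$. If $\mu_p\not\subset K$ then
for $m\le t$ the elements $\eta_{i,r}^{p^l}$ with $ip^l\ge m$
generate $U^m/U^{t+1}$. Since $\sum m_i=t$, a comparison of orders
shows that $U^1/U^{t+1}$ is the direct product of cyclic groups of
order $p^{m_i}$ generated by the $\eta_{i,r}$.

If $\mu_p\subset K$ then $t=e^*=i_*p^{\alpha}$ with $i_*\in I$ and
$\alpha\ge1$. Choose the basis so that
$\eta_{i_*,1}^{p^{\alpha}}\in U^{t+1}$, and let $\eta_*\in U^t$
generate the cokernel mentioned above. The same description then
holds with two changes. The generator $\eta_{i_*,1}$ has order
$p^{\alpha}$ instead of $p^{\alpha+1}$, and there is an extra
generator $\eta_*$ of order $p$, which lies in $U^m$ for all
$m\le t$.

Let $h\ge0$ and $n=h+1$. It follows that a homomorphism
$\theta:U^1/U^{t+1}\ra\Z/p^n\Z$ is the same as a family of vectors
$x_i=(\theta(\eta_{i,r}))_r\in(\Z/p^n\Z)^f$ with $p^{m_i}x_i=0$,
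together with an element $y$. If $\mu_p\not\subset K$ we set
$y=0$. If $\mu_p\subset K$ then $y=\theta(\eta_*)$ is any element
of $p^h\Z/p^n\Z$, and we must also require
\begin{equation} \label{extra}
p^{\alpha}x_{i_*,1}=0.
\end{equation}
For any family $(x_i)$ let $n_i$ be the largest integer $\le n$
such that $p^{n_i}$ divides $x_i$. For $0\le j\le h$ set
\begin{equation}
\beta_j=\max\{ip^{j-n_i}:i\in I,\ n_i\le j\},
\end{equation}
where an empty maximum is 0, and set $\beta_{-1}=0$. Then
\begin{equation} \label{rec}
\beta_j=\max\bigl\{p\beta_{j-1},\ \max\{i\in I:n_i=j\}\bigr\}.
\end{equation}
The conditions $p^{m_i}x_i=0$ are together equivalent to
$\beta_h\le t$, and (\ref{extra}) is automatic when $\beta_h<e^*$.
By our description of $U^m/U^{t+1}$, the breaks (\ref{cft}) of a
surjective $\theta$ are
\begin{equation} \label{bbeta}
b_j(\theta)=\begin{cases}
e^*&\text{if $j=h$ and $y\ne0$,} \\
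\beta_j&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma} \label{AK}
Let $(b_j)$ be admissible of index $e$, with $h$ and $s$ as in
Theorem~\ref{law}, and set
\begin{equation}
A=(1-q^{-1})^s\prod_{j=0}^hq^{b_j-\lfloor b_j/p\rfloor}.
\end{equation}
The number $A_K$ of homomorphisms from $U^1$ onto $\Z/p^{h+1}\Z$
with breaks $b_0,\dots,b_h$ is given by the following table:
\[
\begin{array}{l|c|c}
&\mu_p\not\subset K&\mu_p\subset K \\ \hline
b_h<e^*&A&A \\
b_h=e^*>pb_{h-1}&0&(p-1)A \\
b_h=e^*=pb_{h-1}&A&(q-p)A/(q-1)
\end{array}
\]
\end{lemma}

\proof These homomorphisms are trivial on $U^{t+1}$. Consider the
following conditions on a family $(x_i)$, imposed for all
$0\le j\le h$:
\begin{quote}
(i) If $n_i\le j$ then $i\le b_j$. \qquad
(ii) If $p\nmid b_j$ then $n_{b_j}=j$.
\end{quote}
Condition (i) leaves $q^{z_i}$ choices for $x_i$, where $z_i$ is
the number of $j\le h$ with $b_j\ge i$. We have
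$\sum_iz_i=\sum_{j\le h}(b_j-\lfloor b_j/p\rfloor)$. Condition
(ii) says that $s$ specified numbers $n_i$ are as small as (i)
allows. So exactly $A$ families satisfy (i) and (ii).

In the first and third rows of the table, each $b_j$ with $j\le h$
is either equal to $pb_{j-1}$, or larger and prime to $p$. By
(\ref{rec}) and induction, (i) and (ii) hold if and only if
$\beta_j=b_j$ for all $j\le h$. In the second row they hold if and
only if $\beta_j=b_j$ for all $j<h$, and then (\ref{rec}) gives
$\beta_h<e^*$. By (\ref{bbeta}) this proves the first column.

Now let $\mu_p\subset K$. In the first two rows $\beta_h<e^*$, so
(\ref{extra}) holds. By (\ref{bbeta}) we need $y=0$ in the first
row and $y\ne0$ in the second. In the third row $\beta_{h-1}=b_{h-1}$
forces $\beta_h=e^*$, so all $p$ values of $y$ are allowed. Here
admissibility gives $b_{h-\alpha}=i_*$, so $x_{i_*}$ runs through
the vectors with $n_{i_*}=h-\alpha$. The proportion of these which
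satisfy (\ref{extra}) is $(q/p-1)/(q-1)$. \qed

\begin{lemma} \label{mup}
If $p-1$ divides $e$ then the fields which contain $\mu_p$
contribute $q^{1-e}/(p-1)$ to the sum (\ref{serre}).
\end{lemma}

\proof Set $K_1=K_0(\mu_p)$ and $r=e/(p-1)$. Serre's formula over
$K_1$ says that $\sum q^{-d(K/K_1)}=rq^{1-r}$, where $K$ runs
through the totally ramified extensions of $K_1$ of degree $r$
inside a fixed algebraic closure, and $d(K/K_1)$ is the valuation
of the different. Since $d_K=d(K/K_1)+(p-2)r$ we get
$\sum q^{-d_K}=rq^{1-e}$. Each $K_0$-isomorphism class occurs
$e/|\Aut(K)|$ times in this sum. \qed\medskip

\noindent{\em Proof of Theorem~\ref{law}:} By
Corollary~\ref{almost} and Theorem~\ref{wint}(a), almost every $g$
has the breaks of some $K_{\chi}/K$. Set $e=e_K$. By
Lemma~\ref{breaks} there is a last index $h$ with $b_h\le e^*$,
and it satisfies the first condition for admissibility. Applying
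(\ref{rec}) and (\ref{bbeta}) to $\chi\bmod p^{h+1}$ gives the
second.

Now fix an admissible sequence $(b_j)$ of index $e$ and let $P$ be
its probability. Since $b_{h+1}=b_h+e<pb_h$, Lemma~\ref{breaks}
shows that almost every $g$ whose first breaks are
$b_0,\dots,b_{h+1}$ has the whole sequence $(b_j)$. By
Proposition~\ref{eis}, the first breaks of $\ubar$ are
$b_0,\dots,b_{h+1}$ if and only if $u$ realizes a pair of level
$n=h+1$ with $e_K=e$ and breaks $b_0,\dots,b_h$. A homomorphism
$U_K^1\ra\Z/p^n\Z$ has $p^n$ extensions to $K^{\times}$. So
Corollary~\ref{chars} gives
\begin{equation}
P=(q-1)q^{-b_h-1}\sum_{e_K=e}\frac{q^{-d_K}}{|\Aut(K)|}\,A_K.
\end{equation}

We claim that the sum is $\epsilon Aq^{1-e}$. If $b_h<e^*$ this
follows from (\ref{serre}) and Lemma~\ref{AK}. If $b_h=e^*$ then
$p-1$ divides $e$, and by Lemma~\ref{mup} the two columns of the
table have weights $(p-2)/(p-1)$ and $1/(p-1)$. The second row
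then averages to $A$. The third row is precisely the case in which
$e/(p-1)$ is a term of the sequence, and it averages to
\[
\left(\frac{p-2}{p-1}+\frac{q-p}{(p-1)(q-1)}\right)A
=\frac{q-2}{q-1}\,A.
\]
This proves the claim. Therefore
$P=\epsilon(1-q^{-1})q^{1-e-b_h}A
=\epsilon(1-q^{-1})^{s+1}q^{-\kappa}$. \qed\medskip

For example, the sequence $b_n=n+1$ has probability
$(1-q^{-1})^2$ if $p$ is odd and $(1-q^{-1})(1-2q^{-1})$ if $p=2$.
This agrees with the criterion for minimal ramification in
\cite[Th.\:E]{LRL}, which excludes one value of the iterative
residue when $p$ is odd and two values when $p=2$. Since
Theorem~\ref{law} holds for every $q$, it also has a geometric
consequence.

\begin{cor}
Let $(b_j)$ be admissible, let $(i_j)$ be the corresponding lower
breaks, and let $m>i_{h+1}$. Let $V$ be the locally closed
subvariety of affine $(m-1)$-space over $\F_p$ which consists of
the series $X+a_2X^2+\dots+a_mX^m$ with first breaks
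$b_0,\dots,b_{h+1}$. Then $V$ has codimension $\kappa$, and it has
exactly one geometric component of that codimension.
\end{cor}

\proof By the proof above, the number of $\F_q$-points of $V$ is
$q^{m-1}P$. This is asymptotic to $q^{m-1-\kappa}$ as
$q\ra\infty$. Now apply the Lang-Weil estimates. \qed

\section{$p$-adic dynamical systems} \label{dynam}

In this section we restate our results in terms of cycles, and we
remove the restriction on the linear coefficient. The field of
definition of a cycle of $u\in\Nt(W)$ is the fixed field of its
stabilizer in the absolute Galois group of $K_0$. For a cycle of
period $p^n$ this is the field $K$ of Proposition~\ref{eis}.

\begin{theorem} \label{cycles}
(a) For almost every $u\in\Nt(W)$ the number of cycles of period
$p^n$ is constant for large $n$. This constant is equal to $e$
with probability $e(1-q^{-1})^2q^{1-e}$, and its mean is
$(q+1)/(q-1)$. \\[.1cm]
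(b) Let $K$ be a $p$-adic field. For all sufficiently large $n$,
the probability that $u$ has a cycle of period $p^n$ with field of
definition isomorphic to $K$ is exactly
$(1-q^{-1})^2e_Kq^{-d_K}/|\Aut(K)|$.
\end{theorem}

\proof By Proposition~\ref{eis}(a) the number of cycles of period
$p^n$ is $b_n-b_{n-1}$. If $[\ubar]=\Phi(K,\chi)$ then this is
$e_K$ for large $n$, by Theorem~\ref{wint}(a) and
Lemma~\ref{breaks}. So (a) follows from Corollary~\ref{almost}.
For (b) use Corollary~\ref{chars}, and Lemma~\ref{limit} with
$F=1$. \qed\medskip

Thus with probability $(1-q^{-1})^2$ there is a single cycle of
each large period $p^n$, and it generates a cyclic extension of
$K_0$, as it does for automorphisms of the multiplicative formal
group which are close to the identity.

Finally we extend Theorem~\ref{main} to the other cosets of
$\Nt(k)$ in $\A(k)$. For $g\in\Nt(k)$ and $r$ prime to $p$, define
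$g_{[r]}\in\Nt(k)$ by $g_{[r]}(X)^r=g(X^r)$.

\begin{prop} \label{cosets}
Let $a\in k^{\times}$ have order $r$, and let $F$ be a continuous
class function on $\A(k)$. Then
\begin{equation} \label{coset}
\int_{\Nt(k)}F(a\,g(X))\,dg=\int_{\Nt(k)}F(a\,g_{[r]}(X))\,dg.
\end{equation}
\end{prop}

\proof The centralizer of $\tau=aX$ in $\Nt(k)$ consists of the
series whose exponents are all congruent to 1 modulo $r$, and
$g\mapsto g_{[r]}$ is an isomorphism from $\Nt(k)$ onto it. We may
assume that $F$ depends only on series modulo $X^{m+1}$. Let $H$
and $C$ be the images of $\Nt(k)$ and of this centralizer modulo
$X^{m+1}$. Then $H$ is a $p$-group and $C$ is the centralizer of
$\tau$ in $H$. Each element of $\tau H$ is uniquely a product of an
element of order $r$ in $\tau H$ and an element of $H$ which
commutes with it. By the Schur-Zassenhaus theorem the first factor
is $H$-conjugate to $\tau$. Hence all fibers of the map
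$H\times C\ra\tau H$ given by $(x,y)\mapsto x\tau yx^{-1}$ have
$|C|$ elements. \qed\medskip

After averaging over the conjugates of $g$, the right side of
(\ref{coset}) is computed by Theorem~\ref{main}. This gives the
distribution of conjugacy classes in the whole group $\A(k)$. In
particular, if $\gamma$ is a random series with $\gamma'(0)=a$,
then the lower breaks of $\gamma^{\circ r}$ are distributed as $r$
times the lower breaks of a random element of $\Nt(k)$, whose law
is given by Theorem~\ref{law}.

\end{document}
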